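\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{2ex}{-0.5em}{\normalfont\normalsize\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\hofib}{\mathrm{hofib}}
\newcommand{\id}{\mathrm{id}}

\title{On the classifying space of topological $T$-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke and Schick that circle bundles
with a degree-three integral class are classified by the homotopy fiber of the
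cup product $K(\Z,2)\times K(\Z,2)\to K(\Z,4)$. The classifying space is the
fiber of an evaluation map, and an explicit formula identifies this map with the
cup product.

The same formula yields the $T$-duality involution, together with the existence
and uniqueness of $T$-duals.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

\subsubsection{}
A \emph{pair} $(E,h)$ over a space $B$ is a principal $U(1)$-bundle $E\to B$
together with a class $h\in H^3(E,\Z)$. Pairs are classified by the homotopy
quotient $R$ of the free loop space $LK(\Z,3)$ by the rotation of loops.
Bunke and Schick \cite[Theorem 2.17]{bs} proved that $R$ is the total space of a
fibration
\[
K(\Z,3)\to R\to K(\Z,2)\times K(\Z,2)
\]
classified by the product $c\cup\hat c$ of the two canonical generators. We give
a new proof of this result (Theorem \ref{main}). It is contained in Subsection
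\ref{top} and starts from the definition of $R$. It uses no spectral sequence,
and no homotopy or cohomology group of $R$ is computed.

\subsubsection{}
We then construct the self-map $T$ of $R$ which implements $T$-duality. We show
that $T^2\simeq\id$ and that every pair has a dual, unique up to isomorphism
(Theorem \ref{duality}). No statement of \cite{bs} is assumed in the proofs.

\subsection{Description of the results}

\subsubsection{}
Put $K=K(\Z,4)$, so that $\Omega K$ is a $K(\Z,3)$. In polar coordinates, a free
loop in $\Omega K$ is a map $S^2\to K$ which sends both poles to the base point.
Let us drop this condition at one of the poles. Then $LK(\Z,3)$ is replaced by
$\Omega^2K$, which is a $K(\Z,2)$, and $R$ becomes the fiber of the map
\[
e\colon X_1\to K,
\]
where $X_1$ is the homotopy quotient of $\Omega^2K$ by rotations and $e$ is
evaluation at the free pole. We write down an equivalence
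$\Phi\colon K(\Z,2)\times K(\Z,2)\to X_1$ such that $e\circ\Phi$ is the cup
product. This proves the theorem.

\subsubsection{}
The formula for $\Phi$ is the restriction to the first coordinate axis of a
formula on $\C^2$. It follows that $R$ is equivalent to a space on which the
exchange of the two coordinates acts as a strict involution. This involution is
$T$.

\subsubsection{}
Topological $T$-duality was introduced in \cite{bem}, and the space $R$ already
occurs in the work of Raeburn and Rosenberg \cite{rr}. The proof in \cite{bs}
first finds the homotopy groups of $R$ by listing pairs over spheres. It then
computes $H^*(R,\Z)$ up to degree four, using a Gysin sequence and the cohomology
of $LK(\Z,3)$, and reads off the $k$-invariant from a Serre spectral sequence.
The construction of $T$ requires further computations in the universal bundles.
The uniqueness of the dual requires the action of bundle automorphisms on
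$H^3(E,\Z)$. None of these steps is needed here.

\subsubsection{}
The later work closest to ours is the following. Bunke, Rumpf and Schick
\cite{brs} treat torus bundles. They start from the homotopy fiber of a cup
product, show by cohomological computations that it classifies $T$-duality
triples, and compare it with the space of pairs. The idea of obtaining $T$ from a
symmetric space of triples is theirs. Our Proposition \ref{rho} is the circle
case of their comparison, for which Nikolaus and Waldorf \cite{nw} give a version
in terms of cocycles.

Baraglia \cite{ba} and Dove and Schick \cite{ds} prove existence and uniqueness
results for duals directly over $B$, by means of Gysin and Leray--Serre
sequences. We take Lemma \ref{chern} and its proof from \cite{ds}. Mathai and
Rosenberg \cite{mr} extend the description of $R$ to non-principal circle
bundles, with the theorem of \cite{bs} as input. Fiorenza, Sati and Schreiber
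\cite{fss} treat the rational version through algebraic models of cyclic loop
spaces.

\subsubsection{}
Our two ingredients are classical. Polar coordinates give the cofiber sequence
$S(V)_+\to S^0\to S^V$ which underlies the Gysin sequence. The maps $\tau_u$ of
\ref{tau} are the usual identification of the Thom space of the universal line
bundle with $\CP$, see \cite[Part II]{ad}. The point of this paper is to apply
them to the mapping spaces themselves, before passing to cohomology.

\subsubsection{}
The paper \cite{bs} has a second result, the $T$-duality isomorphism in twisted
cohomology. Its proof there is a short Mayer--Vietoris induction which does not
depend on the homotopy type of $R$. We do not treat it.

\section{The classifying space of pairs}

\subsection{Pairs and the classifying space}

\subsubsection{}
We work with compactly generated spaces and integral cohomology. Base spaces $B$
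are CW complexes. Spaces of based or free maps from a finite complex to a space
of CW homotopy type have CW homotopy type \cite{mi}. So does the total space of a
fibration whose base and fiber have CW homotopy type \cite[Section 5.4]{fp}.
Hence all weak equivalences below are homotopy equivalences, and we call them
\emph{equivalences}.

We fix a based CW complex $K$ of type $K(\Z,4)$ and a generator of $H^4(K)$. Our
model of $K(\Z,3)$ is $\Omega K$, with loops parametrized by $[0,\infty]$.

\subsubsection{}
Let $U\subset\C^\infty$ be the unit sphere, so that $U\to\CP=K(\Z,2)$ is the
universal $U(1)$-bundle. For $n=1,2$ the group $G=U(1)^n$ acts coordinatewise on
$\C^n$. It acts on maps defined on $S^{2n-1}$ or on $\C^n\cup\{\infty\}$ by
$(\lambda f)(z)=f(\lambda^{-1}z)$. For a $G$-space $Y$, the space $U^n\times_GY$
is formed with the relation $[u\lambda,y]=[u,\lambda y]$. It is a bundle over
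$(\CP)^n$ with fiber $Y$.

\begin{ddd}
Two pairs over $B$ are isomorphic if some isomorphism of the principal bundles
over $B$ matches their classes. Let $P(B)$ be the set of isomorphism classes of
pairs, and put
\[
R:=U\times_{U(1)}\Map(S^1,\Omega K).
\]
\end{ddd}

This is the space of \cite[Definition 2.4]{bs}. The following standard lemma is
not needed for the homotopy type of $R$.

\begin{lem}\label{class}
Homotopy classes of maps $B\to U^n\times_G\Map(S^{2n-1},\Omega K)$ correspond
naturally and bijectively to isomorphism classes of principal $G$-bundles
$Q\to B$ equipped with a class $h\in H^3(Q\times_GS^{2n-1})$. In particular
$[B,R]\cong P(B)$.
\end{lem}

\begin{proof}
Put $Y=\Map(S^{2n-1},\Omega K)$. By the exponential law, $h$ is the same as an
equivariant homotopy class of maps $\phi\colon Q\to Y$ with
$\phi(q\lambda)=\lambda^{-1}\phi(q)$. Choose a $G$-map $\kappa\colon Q\to U^n$;
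it is unique up to $G$-homotopy. Then $(\kappa,\phi)$ descends to a map
$B\to U^n\times_GY$, whose homotopy class depends only on the isomorphism class
of $(Q,h)$.

Conversely, given such a map, pull back the principal bundle
$U^n\times Y\to U^n\times_GY$ and its projection to $Y$. This gives $(Q,\phi)$.
Homotopic maps give isomorphic $(Q,h)$, since a principal bundle over
$B\times[0,1]$ is isomorphic to one pulled back from $B$. The two constructions
are inverse to each other.
\end{proof}

\subsection{Duality of pairs}

\subsubsection{}
Let $\pi\colon E\to B$ and $\hat\pi\colon\hat E\to B$ be principal
$U(1)$-bundles with associated line bundles $L$ and $\hat L$. The sphere bundle
of $V=L\oplus\hat L$ is $S(V)=(E\times_B\hat E)\times_{U(1)^2}S^3$. It contains
$E=S(L)$ and $\hat E=S(\hat L)$. We orient spheres as boundaries of discs.

\begin{ddd}[{\cite[Definitions 2.7 and 2.9]{bs}}]
A Thom class is a class $\Th\in H^3(S(V))$ which restricts to the positive
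generator on every fiber. Pairs $(E,h)$ and $(\hat E,\hat h)$ are dual if
$h=\Th|_E$ and $\hat h=\Th|_{\hat E}$ for some Thom class $\Th$.
\end{ddd}

We call $(E,\hat E,\Th)$ a \emph{triple}. An isomorphism of triples consists of
isomorphisms of the two principal bundles which match the Thom classes.

\subsubsection{}
The next lemma serves only to name the two classes in $H^2(R)$.

\begin{lem}[{\cite[Section 4]{ds}}]\label{chern}
Dual pairs satisfy $\pi_!h=c_1(\hat E)$ and $\hat\pi_!\hat h=c_1(E)$.
\end{lem}

\begin{proof}
For a complex vector bundle $W$ let $\theta_W\in H^*(D(W),S(W))$ be its
orientation class. Integration over the fiber of $S(W)$ is characterized by
$\delta y=\theta_W\cup\pi_!y$, where $\delta$ is the coboundary of the pair
$(D(W),S(W))$. Thus $\delta\Th=\theta_V$. Since $\theta_V$ is the product of
$\theta_L$ and $\theta_{\hat L}$, restriction to $(D(L),E)$ gives
$\delta h=\theta_L\cup c_1(\hat E)$. The second formula follows by symmetry.
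\end{proof}

In \cite{bs} both formulas carry a minus sign. One obtains that convention by
reversing the orientation of $S^3$. This changes the signs of $\Th$, $h$ and
$\hat h$ and has no other effect.

\subsection{The topology of $R$}\label{top}

\subsubsection{}
Let $c,\hat c\in H^2(\CP\times\CP)$ be the canonical generators of the two
factors.

\begin{theorem}\label{main}
The space $R$ is homotopy equivalent to the homotopy fiber of
$c\cup\hat c\colon\CP\times\CP\to K$. In other words, it is the total space of
the fibration
\[
K(\Z,3)\to R\to K(\Z,2)\times K(\Z,2)
\]
classified by $c\cup\hat c$.
\end{theorem}

\subsubsection{}
We first exhibit $R$ as a fiber. Write $S^{2n}=\C^n\cup\{\infty\}$, with base
point $\infty$, and let $\Omega^{2n}K$ be the $G$-space of based maps
$S^{2n}\to K$. Put
\[
X_n:=U^n\times_G\Omega^{2n}K,\qquad e\colon X_n\to K,\quad e[u,f]:=f(0).
\]
The map $e$ is well defined because $G$ fixes $0$. For the theorem we need only
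$n=1$.

\begin{lem}\label{fib}
The map $e$ is a Serre fibration with fiber
$U^n\times_G\Map(S^{2n-1},\Omega K)$. For $n=1$ this fiber is $R$.
\end{lem}

\begin{proof}
Evaluation $\Omega^{2n}K\to K$ at $0$ is a fibration, since it is restriction to
the subcomplex $\{0,\infty\}$. To solve a homotopy lifting problem for $e$ on a
cube, lift the initial map to $U^n\times\Omega^{2n}K$, keep its first component
fixed, and solve the problem in the second component.

The fiber of evaluation consists of the maps $f$ with $f(0)=f(\infty)=*$. The
formula
\begin{equation}\label{polar}
\gamma(t)(r)=f(rt),\qquad t\in S^{2n-1},\quad r\in[0,\infty],
\end{equation}
identifies it $G$-equivariantly with $\Map(S^{2n-1},\Omega K)$.
\end{proof}

\subsubsection{}\label{tau}
We now identify $X_1$ and $e$. Let $\bP$ be the projective space of
$\C\oplus\C^\infty$, based at $[1:0]$. It is a $K(\Z,2)$, and the inclusion
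$j\colon\CP\to\bP$, $j[u]=[0:u]$, is an equivalence. Choose a generator
$x\in H^2(\bP)$ and a based map
\[
\mu\colon\bP\wedge\bP\to K
\]
representing $x\times x$. Then $\mu\circ(j\times j)$ represents $c\cup\hat c$.

For $u\in U$ define a based map $\tau_u\colon S^2\to\bP$, depending continuously
on $u$, by
\[
\tau_u(z):=[\bar z:u],\qquad\tau_u(\infty):=[1:0].
\]
For $\lambda\in U(1)$ we have
\begin{equation}\label{rules}
\tau_{u\lambda}(z)=\tau_u(\lambda z),\qquad\tau_u(0)=j[u].
\end{equation}
The map $\tau_u$ parametrizes a projective line, so it generates $\pi_2(\bP)$.
The class $x$ takes the same value $\pm1$ on all $\tau_u$. Therefore
\begin{equation}\label{deg}
\mu\circ(\tau_u\wedge\tau_v)\colon S^4\to K\quad
\text{has degree one for all }u,v\in U.
\end{equation}

\begin{lem}\label{phi}
The map
\[
\Phi\colon\CP\times\CP\to X_1,\qquad
\Phi([u],[v]):=\bigl[u,\ z\mapsto\mu(\tau_u(z),j[v])\bigr],
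\]
is an equivalence, and $e\circ\Phi=\mu\circ(j\times j)$.
\end{lem}

\begin{proof}
The first rule in \eqref{rules} shows that $\Phi$ is well defined. The second
gives the formula for $e\circ\Phi$.

Since $\Phi$ is a map of bundles over the first factor $\CP$, it suffices to
check that it is an equivalence on fibers. Over $[u]$ it is $j$ followed by the
based map
\[
\bP\to\Omega^2K,\qquad y\mapsto\mu(\tau_u(\cdot),y).
\]
Both spaces are of type $K(\Z,2)$. By \eqref{deg} the generator $\tau_v$ of
$\pi_2(\bP)$ is sent to a generator of $\pi_2(\Omega^2K)=\pi_4(K)$. So this map
is an equivalence.
\end{proof}

\subsubsection{}
Lemmas \ref{fib} and \ref{phi} give
\[
R=e^{-1}(*)\simeq\hofib(e)\simeq\hofib(e\circ\Phi)=\hofib(c\cup\hat c).
\]
The last space is the pull-back along $c\cup\hat c$ of the path fibration over
$K$. This proves Theorem \ref{main}.\qed

\subsection{The $T$-transformation}

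\subsubsection{}
Now let $G=U(1)^2$. We choose the generator of $H^3(\Omega K)$ so that maps
$\gamma\colon S^3\to\Omega K$ and $f\colon S^4\to K$ related by \eqref{polar}
have the same degree. Let $\Map_1(S^3,\Omega K)$ be the space of maps of degree
one, and put
\[
R':=U^2\times_G\Map_1(S^3,\Omega K).
\]
Under the bijection of Lemma \ref{class}, a map lands in $R'$ exactly when the
corresponding class is a Thom class. So $[B,R']$ is the set of isomorphism
classes of triples over $B$.

Let $s(z,w)=(w,z)$. This map of $S^3$ preserves the orientation, so we can define
\begin{align*}
\rho&\colon R'\to R,&\rho[u,v,\gamma]&:=[u,\gamma|_{S^1\times0}],\\
\sigma&\colon R'\to R',&\sigma[u,v,\gamma]&:=[v,u,\gamma\circ s].
\end{align*}
On triples, $\rho$ sends $(E,\hat E,\Th)$ to $(E,\Th|_E)$, and $\sigma$ exchanges
the roles of $E$ and $\hat E$. We have $\sigma^2=\id$.

\begin{prop}\label{rho}
The map $\rho$ is an equivalence.
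\end{prop}

\begin{proof}
Let $\Omega^4_1K\subset\Omega^4K$ be the component of maps of degree one, and put
$X':=U^2\times_G\Omega_1^4K\subset X_2$. By Lemma \ref{fib}, $e\colon X'\to K$ is
a Serre fibration with fiber $R'$. Restriction of maps to the first coordinate
axis extends $\rho$ to a map $\bar\rho\colon X'\to X_1$ over $K$. It suffices to
show that $\bar\rho$ is an equivalence.

The space $\Omega^4_1K$ is weakly contractible, so the projection
$X'\to\CP\times\CP$ is an equivalence. By \eqref{rules} and \eqref{deg} it has
the section
\[
\Phi'([u],[v]):=[u,v,\mu\circ(\tau_u\wedge\tau_v)],
\]
which is therefore an equivalence too. Since $\tau_v(0)=j[v]$, we have
$\bar\rho\circ\Phi'=\Phi$. Now apply Lemma \ref{phi}.
\end{proof}

\subsubsection{}
Choose a homotopy inverse $\rho^{-1}$ and define
\[
T:=\rho\circ\sigma\circ\rho^{-1}\colon R\to R.
\]
Let $T_B\colon P(B)\to P(B)$ be the induced natural transformation.

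\begin{theorem}\label{duality}
We have $T^2\simeq\id$. Two pairs $(E,h)$ and $(\hat E,\hat h)$ over $B$ are dual
if and only if $T_B[E,h]=[\hat E,\hat h]$. In particular every pair has a dual,
and the dual is unique up to isomorphism.
\end{theorem}

\begin{proof}
The first claim follows from $\sigma^2=\id$. By Proposition \ref{rho} there is,
up to isomorphism, exactly one triple whose first pair is isomorphic to $(E,h)$.
By definition $T_B[E,h]$ is the class of the second pair of this triple. Duality
is preserved if either pair is replaced by an isomorphic one, because the Thom
class can be transported along the isomorphism. This proves the remaining claims.
\end{proof}

\subsubsection{}
The projection $R\to\CP\times\CP$ of Theorem \ref{main} is the inclusion
$R\subset X_1$ followed by a homotopy inverse of $\Phi$. Since
$\bar\rho\circ\Phi'=\Phi$, its composition with $\rho$ is homotopic to the bundle
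projection $R'\to\CP\times\CP$. By Lemma \ref{chern}, its two components are thus
the characteristic classes $c_1(E)$ and $\pi_!h=c_1(\hat E)$ of a pair, and $T$
interchanges them.

Finally, adding the pull-back of $\beta\in H^3(B)$ to a Thom class gives another
Thom class. Hence $T_B[E,h+\pi^*\beta]=[\hat E,\hat h+\hat\pi^*\beta]$ whenever
$(E,h)$ and $(\hat E,\hat h)$ are dual.

\section{An example in other degrees}

\subsection{Circle bundles with a class of degree $m$}

\subsubsection{}
Let $A$ be an abelian group and $m\ge2$. Lemma \ref{fib} uses no property of $K$,
so we may take $K=K(A,m+1)$. Normalize $x$ by $j^*x=c$, and let
$\mu\colon\bP\wedge K(A,m-1)\to K$ represent $x\times\iota$, where $\iota$ is the
fundamental class. By the suspension isomorphism, $y\mapsto\mu(\tau_u(\cdot),y)$
is an equivalence $K(A,m-1)\to\Omega^2K$. The proof of Lemma \ref{phi} then
applies with $y$ in place of $j[v]$. It shows that $U\times_{U(1)}LK(A,m)$ is the
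homotopy fiber of
\[
c\cup\iota\colon K(\Z,2)\times K(A,m-1)\to K(A,m+1).
\]
The case $A=\Z$, $m=2$ is due to Pande \cite[Lemma 3.6]{pa}.

\begin{thebibliography}{99}

\bibitem{ad} J.~F. Adams, \emph{Stable homotopy and generalised homology},
University of Chicago Press, 1974.

\bibitem{ba} D. Baraglia, \emph{Topological T-duality for general circle
bundles}, arXiv:1105.0290.

\bibitem{bem} P. Bouwknegt, J. Evslin and V. Mathai, \emph{T-duality: topology
change from H-flux}, Commun. Math. Phys. 249 (2004), 383--415.

\bibitem{brs} U. Bunke, P. Rumpf and T. Schick, \emph{The topology of $T$-duality
for $T^n$-bundles}, Rev. Math. Phys. 18 (2006), 1103--1154, arXiv:math/0501487.

\bibitem{bs} U. Bunke and T. Schick, \emph{On the topology of $T$-duality},
Rev. Math. Phys. 17 (2005), 77--112, arXiv:math/0405132.

\bibitem{ds} T. Dove and T. Schick, \emph{A new approach to topological T-duality
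for principal torus bundles}, arXiv:2104.05984.

\bibitem{fss} D. Fiorenza, H. Sati and U. Schreiber, \emph{T-duality in rational
homotopy theory via $L_\infty$-algebras}, arXiv:1712.00758.

\bibitem{fp} R. Fritsch and R. Piccinini, \emph{Cellular structures in topology},
Cambridge University Press, 1990.

\bibitem{mr} V. Mathai and J. Rosenberg, \emph{T-duality for circle bundles via
noncommutative geometry}, arXiv:1306.4198.

\bibitem{mi} J. Milnor, \emph{On spaces having the homotopy type of a
CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.

\bibitem{nw} T. Nikolaus and K. Waldorf, \emph{Higher geometry for non-geometric
T-duals}, arXiv:1804.00677.

\bibitem{pa} A.~S. Pande, \emph{Topological T-duality, automorphisms and
classifying spaces}, arXiv:1211.2890.

\bibitem{rr} I. Raeburn and J. Rosenberg, \emph{Crossed products of
continuous-trace $C^*$-algebras by smooth actions}, Trans. Amer. Math. Soc. 305
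(1988), 1--45.

\end{thebibliography}

\end{document}
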